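\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}


\title{Finite orders of polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

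\begin{document}

\begin{abstract}
We determine all finite orders of automorphisms of the affine $n$-space
over $\QQ$: they are exactly the finite orders of elements of $\GL_n(\QQ)$.
Over any finitely generated field of characteristic zero, we show that
the logarithm of the maximal finite order is asymptotic to $\sqrt{n\log n}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{polynomial automorphism} in $n$ variables over a field $\KK$ is
an automorphism of the affine space $\Aff^n_{\KK}$.
The finite orders of \emph{linear} automorphisms over $\QQ$ are described
by the classical crystallographic restriction.
For a positive integer $m$ with prime factorization $m=\prod p_i^{r_i}$, put
$$
\Phi(m)=\sum_{p_i^{r_i}\neq 2}\varphi\left(p_i^{r_i}\right),
$$
where $\varphi$ is Euler's function.

\begin{theorem}[{see \cite{Hiller}, \cite{KP}}]
\label{theorem:linear}
The group $\GL_n(\QQ)$, where $n\ge 1$, has an element of order $m$ if and
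only if $\Phi(m)\le n$.
\end{theorem}

For arbitrary polynomial automorphisms, M.\,Abboud established
an analog of Minkowski's bound.

\begin{theorem}[{\cite[Theorem~A]{Abboud}}]
\label{theorem:Abboud}
Let $p$ be a prime. If $\Aut(\Aff^n_{\QQ})$ has a subgroup of order $p^r$,
then
$$
r\le \left\lfloor\frac{n}{p-1}\right\rfloor+
\left\lfloor\frac{n}{p(p-1)}\right\rfloor+
\left\lfloor\frac{n}{p^2(p-1)}\right\rfloor+\ldots
$$
\end{theorem}

This bound is sharp for each $p$, but it does not say which primes can
occur together. For instance, it allows an automorphism of order $105$ as
soon as $n\ge 6$, while a linear automorphism of this order requires
$n\ge 12$. The gap grows quickly. The inequalities
$\varphi(p_i^{r_i})\le n$, imposed one at a time, allow orders as large as
$e^{(1+o(1))n}$. On the other hand, by \cite{LN} the maximal finite order
$H(n)$ of an element of $\GL_n(\QQ)$ satisfies
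\begin{equation}\label{eq:LN}
\log H(n)\sim\sqrt{n\log n}.
\end{equation}

Our goal is to find the finite orders of polynomial automorphisms
over $\QQ$ in every dimension.

\begin{theorem}\label{theorem:main}
Let $m$ and $n$ be positive integers. The group $\Aut(\Aff^n_{\QQ})$
has an element of order $m$ if and only if $\Phi(m)\le n$.
\end{theorem}

The same argument applies to some non-cyclic groups.
For $p$-groups, the next assertion replaces the numerical bound of
Theorem~\ref{theorem:Abboud} by an embedding.

\begin{theorem}\label{theorem:groups}
Let $G\subset\Aut(\Aff^n_{\QQ})$ be a finite group. Suppose that
either $G$ has prime power order, or $G$ is the direct product of a group of
odd prime power order and a cyclic group of coprime order.
Then $G$ is isomorphic to a subgroup of $\GL_n(\QQ)$.
\end{theorem}

Over other fields we obtain the following.

\begin{theorem}\label{theorem:fields}
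Let $\KK$ be a field of characteristic zero.
\begin{itemize}
\item[(i)] If $m$ has at most two distinct prime divisors, then
$\Aut(\Aff^n_{\KK})$ has an element of order $m$ if and only if
$\GL_n(\KK)$ has one.

\item[(ii)] If $\KK$ is finitely generated over $\QQ$, then the finite
orders of elements of $\Aut(\Aff^n_{\KK})$ have a maximum $H_{\KK}(n)$, and
$$
\log H_{\KK}(n)\sim\sqrt{n\log n},\qquad n\to\infty.
$$
\end{itemize}
\end{theorem}

Theorem~\ref{theorem:main} is easy for automorphisms that fix a
$\QQ$-point, because the differential at this point has the same order.
A complex fixed point always exists by a result of T.\,Petrie and
J.\,D.\,Randall~\cite{PR}. Rational fixed points are a different matter:
even for $p$-groups, their existence is the subject of a question of
J.-P.\,Serre~\cite[\S1]{Serre}; see \cite{EN} and \cite{Haution} for results
over special classes of fields. Our proof needs only a fixed point of
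\emph{odd degree}. The eigenvalues at such a point need not be stable under
the whole cyclotomic Galois group, but they are stable under its Sylow
$2$-subgroup. This subgroup can invert the roots of unity belonging to one
prime while fixing those belonging to the others. Combined with Smith
theory, this forces the contributions of different primes to add up.

The Galois action on eigenvalues at non-rational fixed points was used
by C.\,Shramov \cite[\S5]{Shramov} to restrict the orders of automorphisms
of Severi--Brauer surfaces. For the use of Smith theory and Lefschetz numbers
on affine spaces see \cite{PR} and \cite[\S7]{Serre}. For groups of prime
power order, the existence of fixed points of degree coprime to a given prime
follows from the work of O.\,Haution~\cite{Haution}.

Two natural questions are not settled here. We do not know whether
Theorem~\ref{theorem:fields}(i) holds for all $m$, even for number fields.
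We also do not know whether every finite abelian subgroup of
$\Aut(\Aff^n_{\QQ})$ embeds into $\GL_n(\QQ)$;
cf.\ Example~\ref{example:two}.

\smallskip
The representation-theoretic part of the argument occupies
\S\ref{section:representations}, and the geometric part occupies
\S\ref{section:fixed}. Theorems~\ref{theorem:main} and~\ref{theorem:groups}
are proved in \S\ref{section:Q}, and Theorem~\ref{theorem:fields}
in \S\ref{section:fields}.

\smallskip
\textbf{Notation.}
We write $\zeta_N$ for a primitive $N$-th root of unity in $\CC$, and set
$$
\Gamma_N=\Gal\left(\QQ(\zeta_N)/\QQ\right)\cong(\ZZ/N\ZZ)^*.
$$
For a variety $Y$ over a subfield of $\CC$, the topological Euler
characteristic of $Y(\CC)$ is denoted by $\chi(Y)$.
Throughout the paper $n\ge 1$.

\section{Representations of nilpotent groups}
\label{section:representations}

This section gives a criterion for a nilpotent group to embed into
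$\GL_n(\QQ)$ in terms of a representation that need not be defined
over~$\QQ$.

If $G$ is a group of order $N$, then $\Gamma_N$ acts on the complex
characters of $G$. We need the following facts about Schur indices
over~$\QQ$; the last one is due to P.\,Roquette.

\begin{theorem}[{see \cite[Chapter~10]{Isaacs}}]
\label{theorem:Schur}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] A complex representation of $G$ can be defined over $\QQ$ if and
only if its character is rational-valued and the multiplicity of every
irreducible constituent is divisible by the Schur index of this constituent.

\item[(ii)] The Schur index of an irreducible character divides its degree.

\item[(iii)] If $G$ has odd prime power order, then all Schur indices
equal~$1$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{proposition:additivity}
Let $G$ be a nilpotent group of order $N$ whose Sylow $2$-subgroup is cyclic
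(possibly trivial). Let $T$ be a faithful complex representation of $G$ of
dimension $n$ with character $\tau$. Suppose that
\begin{itemize}
\item[(a)] $\tau$ is fixed by the Sylow $2$-subgroup $\Sigma$ of $\Gamma_N$;
\item[(b)] the restriction of $\tau$ to every Sylow subgroup of $G$ is
rational-valued.
\end{itemize}
Then $G$ is isomorphic to a subgroup of $\GL_n(\QQ)$.
\end{proposition}

\begin{proof}
Write $G=\prod G_p$, where $p$ runs over the prime divisors of $N$ and $G_p$
is the Sylow $p$-subgroup. If $|G_2|=2$, then $G\cong G'\times\{\pm1\}$
with $|G'|$ odd. The restriction of $T$ to $G'$ again satisfies (a) and~(b),
and any embedding of $G'$ into $\GL_n(\QQ)$ extends to an embedding of $G$
by means of the scalar matrix $-1$. So we may assume that $N$ is either
odd or divisible by~$4$.

For odd $p$, let $\Psi_p$ be the set of non-trivial irreducible characters
of $G_p$ that occur in $T$. If $N$ is even, let $\Psi_2$ be the set of
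faithful one-dimensional characters of $G_2$ that occur in $T$. This set is
non-empty, since $T$ is faithful and $G_2$ is a cyclic $2$-group.
Let $V_p$ be the representation of $G_p$ with character
$$
\sum_{\psi\in\Psi_p}\psi,
$$
each summand being taken once. Then $V_p$ is faithful. By (b), the set
$\Psi_p$ is Galois-stable, and hence $V_p$ can be defined over $\QQ$ by
Theorem~\ref{theorem:Schur}. Thus $\bigoplus V_p$ is a faithful
representation of $G$ over $\QQ$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_p\dim V_p\le n.
\end{equation}

We have $\Gamma_N=\prod\Gamma_{|G_p|}$, and accordingly
$\Sigma=\prod\Sigma_p$, where $\Sigma_p$ is the Sylow $2$-subgroup of
$\Gamma_{|G_p|}$. The group $\Sigma_p$ acts trivially on the characters of
the other Sylow subgroups of $G$, and it contains the complex conjugation on
the characters of $G_p$. No character in $\Psi_p$ is real. For odd $p$ this
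holds because a group of odd order has no non-trivial real irreducible
characters; for $p=2$ it holds because $|G_2|\ge 4$. Therefore
\begin{equation}\label{eq:two}
|\Sigma_p\psi|\ge 2\quad\text{for all }\psi\in\Psi_p.
\end{equation}

Let $\Theta$ be the set of irreducible characters of $G$ that occur in $T$.
By (a), it is a union of $\Sigma$-orbits. Take an orbit $O\subset\Theta$ and
a character $\theta\in O$. Write $\theta=\bigotimes\theta_p$, where
$\theta_p$ is an irreducible character of $G_p$. Since $\Sigma=\prod\Sigma_p$,
the orbit $O$ is the Cartesian product of the orbits $O_p=\Sigma_p\theta_p$.
Put
$$
a_p(O)=\sum_{\psi\in O_p}\psi(1).
$$
Each $O_p$ is either contained in $\Psi_p$ or disjoint from it, and in the
first case $a_p(O)\ge 2$ by~\eqref{eq:two}. A sum of integers that are at
least $2$ does not exceed their product, so
\begin{equation}\label{eq:orbit}
\sum_{p\,:\,O_p\subset\Psi_p}a_p(O)\le\prod_p a_p(O)=
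\sum_{\theta\in O}\theta(1).
\end{equation}

Every $\psi\in\Psi_p$ is the $p$-component of some $\theta\in\Theta$.
Hence $\Psi_p$ is the union of those sets $O_p$ that it contains.
Summing \eqref{eq:orbit} over all orbits $O\subset\Theta$, we get
$$
\sum_p\dim V_p\le\sum_O\ \sum_{p\,:\,O_p\subset\Psi_p}a_p(O)
\le\sum_{\theta\in\Theta}\theta(1)\le n.
$$
This proves~\eqref{eq:goal}.
\end{proof}

Both conditions (a) and (b) are needed, as is the assumption on the Sylow
$2$-subgroup.

\begin{example}
The diagonal matrix with entries
$$
\zeta_3\zeta_5,\quad \zeta_3\zeta_5^4,\quad
\zeta_3^2\zeta_5^2,\quad \zeta_3^2\zeta_5^3
$$
defines a four-dimensional faithful representation of $\ZZ/15\ZZ$ that
satisfies (b), although $\Phi(15)=6$. The diagonal matrix with entries
$\zeta_7$ and $\zeta_7^{-1}$ defines a two-dimensional faithful representation
of $\ZZ/7\ZZ$ that satisfies (a), although $\Phi(7)=6$.
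\end{example}

\begin{example}\label{example:two}
Let $G=(\ZZ/2\ZZ)^3\times\ZZ/7\ZZ$. Choose a basis
$\varepsilon_1,\varepsilon_2,\varepsilon_3$ of the character group of the
first factor, and a non-trivial character $\psi$ of the second one.
The character
$$
\sum_{i=1}^3\varepsilon_i\otimes\left(\psi^i+\psi^{-i}\right)
$$
is faithful, has degree $6$, and satisfies (a) and (b). However, a faithful
representation of $G$ over $\QQ$ has at least three irreducible summands,
and one of them has dimension $6$. Hence its dimension is at least~$8$.
\end{example}

\section{Fixed points}
\label{section:fixed}

Here we find fixed points whose tangent representations have good arithmetic
properties. Throughout the section $\KK$ is a subfield of $\CC$.
We use nothing about the affine space except its smoothness and its
homology, so it is convenient to work in the following generality.

\begin{definition}
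A smooth affine variety $X$ over $\KK$ is \emph{acyclic} if $X(\CC)$ has
the integral homology of a point.
\end{definition}

Let $X$ be an acyclic variety, and let $G\subset\Aut(X)$ be a finite group.
For $x\in X^G(\CC)$, denote by $\tau_x$ the character of $G$ on the tangent
space to $X(\CC)$ at $x$. By Cartan's lemma, the action of $G$ is linear in
suitable analytic coordinates near $x$. It follows that the fixed locus
$X^G$ is smooth, and that $\tau_x$ is constant on each connected component of
$X^G(\CC)$. Since $X(\CC)$ is connected, it also follows that the tangent
representation is faithful. Finally, the action is defined over $\KK$, so
\begin{equation}\label{eq:Galois}
\tau_{\sigma(x)}=\sigma\circ\tau_x
\quad\text{for all }\sigma\in\Aut(\CC/\KK).
\end{equation}

\begin{lemma}[{cf. \cite{PR}, \cite[\S7]{Serre}}]
\label{lemma:Smith}
Let $X$ be an acyclic variety, and let $P\subset\Aut(X)$ be a finite
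$p$-group. Then $X^P(\CC)$ is non-empty and connected. If $G$ is generated
by $P$ and an automorphism $g$ of finite order that commutes with $P$, then
$\chi(X^G)=1$.
\end{lemma}

\begin{proof}
Embed $X(\CC)$ equivariantly as a closed subvariety of a unitary
representation of $G$. Its intersection with a large ball is a compact
manifold with boundary, and is an equivariant deformation retract of $X(\CC)$.
Thus $X(\CC)$ has the equivariant homotopy type of a finite $G$-complex.

By Smith theory (see \cite[Chapter~III]{Bredon} or \cite[\S7.4]{Serre}),
the space $X^P(\CC)$ has the homology of a point with coefficients in
$\ZZ/p\ZZ$. In particular, it is non-empty and connected. Its integral
homology groups are finitely generated, so it also has the rational homology
of a point. Hence the Lefschetz number of $g$ on $X^P(\CC)$ equals $1$.
For an automorphism of finite order of a finite complex, the Lefschetz number
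equals the Euler characteristic of the fixed locus. In our case this fixed
locus is $X^G(\CC)$.
\end{proof}

The next fact is standard for projective varieties, see for
instance~\cite{ELW}. We include a proof because our varieties are not
complete.

\begin{lemma}\label{lemma:index}
Let $Y$ be a smooth quasi-projective scheme over $\KK$, possibly
disconnected. If an integer $d$ divides the degree of every closed point
of~$Y$, then $d$ divides $\chi(Y)$.
\end{lemma}

\begin{proof}
Treating the connected components separately, we may assume that $Y$ is
irreducible over $\KK$. By resolution of singularities, $Y$ is a dense open
subset of a smooth projective $\KK$-scheme $\bar Y$ such that
$\bar Y\setminus Y=D_1\cup\ldots\cup D_s$ is a simple normal crossing divisor.

We claim that $d$ divides the degree of every closed point $y\in\bar Y$.
We may assume that $y\notin Y$. Choose an irreducible curve in $\bar Y$ that
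passes through $y$, is regular at $y$, and meets $Y$. On its normalization,
the divisor $y$ is linearly equivalent to a divisor supported in the preimage
of $Y$. The degree of the latter divisor is divisible by $d$, which proves
the claim.

For $I\subset\{1,\ldots,s\}$, put $D_I=\bigcap_{i\in I}D_i$, with
$D_{\varnothing}=\bar Y$. Each $D_I$ is smooth and projective over $\KK$,
so $\chi(D_I)$ is the degree of the top Chern class of its tangent bundle.
This class is represented by a zero-cycle over $\KK$, and therefore $d$
divides $\chi(D_I)$. It remains to use the equality
\[
\chi(Y)=\sum_I(-1)^{|I|}\chi(D_I).\qedhere
\]
\end{proof}

\begin{corollary}\label{corollary:tangent}
Let $X$ be an acyclic variety of dimension $n$ over $\KK$. Let
$G\subset\Aut(X)$ be the direct product of a group of prime power order and a
finite cyclic group, either of which may be trivial. Then for every prime
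$\ell$ there exist a finite extension $\KK\subset\LL\subset\CC$ of degree
coprime to $\ell$ and a faithful $n$-dimensional representation of $G$ over
$\LL$ whose character takes values in $\KK$ on every element of prime power
order.
\end{corollary}

\begin{proof}
We have $\chi(X^G)=1$ by Lemma~\ref{lemma:Smith}. By Lemma~\ref{lemma:index},
the scheme $X^G$ has a closed point of degree coprime to $\ell$. Embed its
residue field $\LL$ into $\CC$ over $\KK$, and let $x\in X^G(\LL)$ be the
resulting point. The tangent space at $x$ is a faithful representation of $G$
over $\LL$ with character $\tau_x$.

Let $h\in G$ be an element of prime power order, and let
$\sigma\in\Aut(\CC/\KK)$. The points $x$ and $\sigma(x)$ may lie in different
components of $X^G(\CC)$. However, both of them lie in the fixed locus of $h$,
which is connected by Lemma~\ref{lemma:Smith}. Thus \eqref{eq:Galois} gives
$$
\sigma\left(\tau_x(h)\right)=\tau_{\sigma(x)}(h)=\tau_x(h).
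$$
Since $\sigma$ is arbitrary, we have $\tau_x(h)\in\KK$.
\end{proof}

\section{Orders over the rational numbers}
\label{section:Q}

We now apply Corollary~\ref{corollary:tangent} with $\ell=2$.
For use in \S\ref{section:fields}, we allow a slightly more general ground
field.

\begin{proposition}\label{proposition:embedding}
Let $X$ be an acyclic variety of dimension $n$ over a field $\KK\subset\CC$.
Let $G\subset\Aut(X)$ be the direct product of a group of odd prime power
order (possibly trivial) and a cyclic group of coprime order. Put $N=|G|$,
and suppose that $\KK\cap\QQ(\zeta_N)=\QQ$. Then $G$ is isomorphic to a
subgroup of $\GL_n(\QQ)$.
\end{proposition}

\begin{proof}
The group $G$ is nilpotent, and its Sylow $2$-subgroup is cyclic.
Corollary~\ref{corollary:tangent} provides a faithful $n$-dimensional
representation of $G$ over an extension $\LL$ of $\KK$ of odd degree.
We check that its character $\tau$ satisfies conditions (a) and (b) of
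Proposition~\ref{proposition:additivity}.

By the assumption on $\KK$, restriction identifies
$\Gal\left(\KK(\zeta_N)/\KK\right)$ with $\Gamma_N$. The values of $\tau$ lie
in the field $\LL\cap\KK(\zeta_N)$, which has odd degree over $\KK$. Hence
$\tau$ is fixed by a subgroup of odd index in $\Gamma_N$. As $\Gamma_N$ is
abelian, this subgroup contains the Sylow $2$-subgroup. This gives~(a).

On elements of prime power order, the values of $\tau$ lie in
$\KK\cap\QQ(\zeta_N)=\QQ$. This gives~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $\Phi(m)\le n$, then there is a linear automorphism of order $m$ by
Theorem~\ref{theorem:linear}. Conversely, let $g\in\Aut(\Aff^n_{\QQ})$ have
order $m$. By Proposition~\ref{proposition:embedding}, the group generated by
$g$ embeds into $\GL_n(\QQ)$. Thus $\Phi(m)\le n$, again by
Theorem~\ref{theorem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:groups}]
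In view of Proposition~\ref{proposition:embedding}, we may assume that $G$ is
a $2$-group. By Corollary~\ref{corollary:tangent}, it has a faithful
$n$-dimensional representation $T$ over a number field of odd degree $d$,
whose character $\tau$ is rational-valued. Viewed as a vector space over
$\QQ$, the representation $T$ has character $d\tau$.

Let $\psi$ be an irreducible constituent of $\tau$ of multiplicity $e$.
By Theorem~\ref{theorem:Schur}(i), the Schur index of $\psi$ divides $de$.
By Theorem~\ref{theorem:Schur}(ii), it is a power of $2$. Hence it divides
$e$, and so $\tau$ is the character of a representation over~$\QQ$.
\end{proof}

\begin{remark}
The proofs show that the inequality $\Phi(m)\le n$ and
Theorem~\ref{theorem:groups} hold for every acyclic variety of dimension $n$
over $\QQ$, in particular for every $\QQ$-form of the affine space.
They do not extend to birational automorphisms. Indeed, the plane over $\QQ$
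has a birational automorphism of order $7$, see~\cite{DI}.
\end{remark}

\section{Other fields}
\label{section:fields}

It remains to prove Theorem~\ref{theorem:fields}. We begin with orders that
have few prime divisors. Here the prime $\ell$ in
Corollary~\ref{corollary:tangent} is chosen according to the field.

\begin{lemma}\label{lemma:two-primes}
Let $X$ be an acyclic variety of dimension $n$ over $\KK\subset\CC$, and let
$g\in\Aut(X)$ have order $m=q_1q_2$, where $q_1$ and $q_2$ are powers of
distinct primes (possibly equal to $1$). Put
$$
t=[\KK(\zeta_m):\KK],\qquad t_i=[\KK(\zeta_{q_i}):\KK].
$$
Then $n\ge\max(t_1,t_2)$ and $n\ge\min(t,\,t_1+t_2)$.
\end{lemma}

\begin{proof}
We may assume that $t_1\ge t_2$. Write $g=g_1g_2$, where $g_i$ is a power of
$g$ of order $q_i$. Let $T$ be any representation of the group generated by
$g$ given by Corollary~\ref{corollary:tangent}. The traces of all powers of
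$g_i$ on $T$ lie in $\KK$, so the characteristic polynomial of $g_i$ has
coefficients in $\KK$. Since $T$ is faithful and $q_i$ is a prime power,
one of the eigenvalues of $g_i$ is a primitive $q_i$-th root of unity.
All its $t_i$ conjugates over $\KK$ are eigenvalues as well. This proves the
first inequality, and also the second one if $t=t_1$.

Suppose that $t>t_1$. Choose an element
$$
\sigma\in\Gal\left(\KK(\zeta_m)/\KK(\zeta_{q_1})\right)
$$
of prime order $\ell$, and take $T$ to be defined over an extension $\LL$ of
$\KK$ of degree coprime to $\ell$. The subgroup of the abelian group
$\Gal\left(\KK(\zeta_m)/\KK\right)$ that fixes $\LL\cap\KK(\zeta_m)$ has index
coprime to $\ell$, and thus contains $\sigma$. Hence $\sigma$ permutes the
eigenvalues of $g$ on~$T$.

Assume first that some eigenvalue $\xi$ of $g$ has order $m$. Then
$\sigma(\xi)\neq\xi$, while $g_1$ acts by the same primitive $q_1$-th root of
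unity on the eigenspaces of $\xi$ and $\sigma(\xi)$. This root is therefore
a multiple eigenvalue of $g_1$, and so are all its conjugates over $\KK$.
We obtain $n\ge 2t_1\ge t_1+t_2$.

Now assume that no eigenvalue of $g$ has order $m$, and choose a basis of
$T\otimes_{\LL}\CC$ that consists of eigenvectors of $g$. On at least $t_i$
of these vectors, $g_i$ acts by a primitive $q_i$-th root of unity. No vector
has this property for both $i=1$ and $i=2$. Thus $n\ge t_1+t_2$ in this case
as well.
\end{proof}

\begin{lemma}\label{lemma:finitely-generated}
Let $\KK$ be a finitely generated extension of $\QQ$. There exist integers
$d\ge 1$ and $s\ge 0$, depending only on $\KK$, such that the order $m$ of any
element of finite order in $\Aut(\Aff^n_{\KK})$ satisfies
$$
m\le(2dn)^sH(n).
$$
\end{lemma}

\begin{proof}
Embed $\KK$ into $\CC$, and let $\EE$ be the intersection of $\KK$ with the
union of all cyclotomic fields. As $\KK$ is finitely generated, the degree
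$d=[\EE:\QQ]$ is finite. Choose $N$ such that $\EE\subset\QQ(\zeta_N)$, and
let $s$ be the number of prime divisors of $N$. Write $m=m_0m_1$, where every
prime divisor of $m_0$ divides $N$, and $m_1$ is coprime to~$N$.

We have
$$
\KK\cap\QQ(\zeta_{m_1})\subset\QQ(\zeta_N)\cap\QQ(\zeta_{m_1})=\QQ.
$$
Proposition~\ref{proposition:embedding}, applied to a cyclic subgroup of order
$m_1$, shows that $m_1\le H(n)$.

Let $q$ be a prime power that divides $m_0$. By
Lemma~\ref{lemma:two-primes}, applied to an element of order $q$, we have
$$
n\ge[\KK(\zeta_q):\KK]=\frac{\varphi(q)}{[\KK\cap\QQ(\zeta_q):\QQ]}
\ge\frac{q}{2d}.
$$
Since $m_0$ has at most $s$ prime divisors, this gives $m_0\le(2dn)^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fields}]
In assertion (i), only the ``only if'' part requires a proof. An automorphism
and its inverse are defined over a finitely generated subfield of $\KK$, and
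it is enough to find a matrix of order $m$ over this subfield. So we may
assume that $\KK\subset\CC$. Use the notation of
Lemma~\ref{lemma:two-primes}. Multiplication by $\zeta_m$ on $\KK(\zeta_m)$
and multiplication by $(\zeta_{q_1},\zeta_{q_2})$ on
$\KK(\zeta_{q_1})\oplus\KK(\zeta_{q_2})$ are $\KK$-linear operators of order
$m$ on spaces of dimensions $t$ and $t_1+t_2$, respectively. By
Lemma~\ref{lemma:two-primes}, one of these dimensions does not exceed $n$.
This proves~(i).

For assertion (ii), the inclusion $\GL_n(\QQ)\subset\Aut(\Aff^n_{\KK})$ and
Lemma~\ref{lemma:finitely-generated} give
$$
H(n)\le H_{\KK}(n)\le(2dn)^sH(n).
$$
Thus $\log H_{\KK}(n)=\log H(n)+O(\log n)$, and the assertion follows
from~\eqref{eq:LN}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abboud}
M.\,Abboud,
\emph{Actions of nilpotent groups on complex algebraic varieties},
arXiv:2201.11004.

\bibitem{Bredon}
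G.\,E.\,Bredon,
\emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{DI}
I.\,Dolgachev, V.\,Iskovskikh,
\emph{On elements of prime order in the plane Cremona group over a perfect
field}, arXiv:0707.4305.

\bibitem{ELW}
H.\,Esnault, M.\,Levine, O.\,Wittenberg,
\emph{Index of varieties over Henselian fields and Euler characteristics of
coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015), 693--718.

\bibitem{EN}
H.\,Esnault, J.\,Nicaise,
\emph{Finite group actions, rational fixed points and weak N\'eron models},
Pure Appl. Math. Q. \textbf{7} (2011), 1209--1240.

\bibitem{Haution}
O.\,Haution,
\emph{On rational fixed points of finite group actions on the affine space},
Trans. Amer. Math. Soc. \textbf{369} (2017), 8277--8290.

\bibitem{Hiller}
H.\,Hiller,
\emph{The crystallographic restriction in higher dimensions},
Acta Cryst. A \textbf{41} (1985), 541--544.

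\bibitem{Isaacs}
I.\,M.\,Isaacs,
\emph{Character theory of finite groups},
Academic Press, 1976.

\bibitem{KP}
J.\,Kuzmanovich, A.\,Pavlichenkov,
\emph{Finite groups of matrices whose entries are integers},
Amer. Math. Monthly \textbf{109} (2002), 173--186.

\bibitem{LN}
G.\,Levitt, J.-L.\,Nicolas,
\emph{On the maximum order of torsion elements in $\GL(n,\ZZ)$ and
$\Aut(F_n)$}, J. Algebra \textbf{208} (1998), 630--642.

\bibitem{PR}
T.\,Petrie, J.\,D.\,Randall,
\emph{Finite-order algebraic automorphisms of affine varieties},
Comment. Math. Helv. \textbf{61} (1986), 203--221.

\bibitem{Serre}
J.-P.\,Serre,
\emph{How to use finite fields for problems concerning infinite fields},
arXiv:0903.0517.

\bibitem{Shramov}
C.\,Shramov,
\emph{Finite groups acting on Severi--Brauer surfaces},
Eur. J. Math. \textbf{7} (2021), 591--612.

\end{thebibliography}

\end{document}
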